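# Exact Metricity of the Mutual-Information Distance in 1D Quantum Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide whether the information distance $d_E=K_0/\sqrt I$, built from the two-site mutual information $I$, is a metric in infinite quantum chains. For the two-spin mutual information of the transverse-field Ising chain, we prove that every triangle inequality holds, at all separations, if and only if $h\le J$. No scaling form, averaging, or monotonicity of $I$ is assumed. For the fermionic mutual information, for which the test was originally carried out, the answer is different. A sum rule shows that the ground state of a translation-invariant quadratic chain with one mode per site, and with real hopping or no pairing, is metric only if it is a product state. At the Ising critical point the fermionic triangle defect is strictly positive for every pair of legs. The negative defect reported in chains of length $L$ is a finite-size effect, and we derive its onset $r_*\simeq0.42\sqrt L$.

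## I. Introduction

The decay of mutual information (MI) distinguishes the phases of a quantum chain, and several authors have converted it into a length, usually through shortest paths in a weighted graph [1,2]. Leighton-Trudel [3] proposed instead to test the triangle inequality directly for

$$d_E=K_0/\sqrt I .$$

The criterion of Ref. [3] states that a pure power law $I=Cr^{-X}$ gives a metric exactly when $0<X\le2$, and that exponential decay does not. From finite-chain data for the Jordan–Wigner fermions, that work classifies the critical transverse-field Ising model (TFIM) as asymptotically metric. Two sequels use $X=2$ as the benchmark of a uniform geometry [4,5].

The MI of a lattice ground state is not a pure power law. At $X=2$ the outcome is decided by the corrections, as Ref. [3] points out. This leaves two questions: *(i)* Is there a phase diagram on which exact metricity, for all triples of sites, locates the transition? *(ii)* What sign do the corrections have at $X=2$?

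We answer (i) with the two-spin MI of the TFIM, whose critical exponent $X\simeq1/2$ is known from numerical work [6]. We answer (ii) for a broad class of free-fermion chains. For every chain in that class with a single Fermi point the corrections violate the triangle inequality, which reverses the classification of the critical TFIM in Ref. [3]. The data of that paper agree with our finite-size formula; it is their extrapolation to infinite length that fails.

## II. Metricity at all separations: Definitions and criteria

Set $K_0=1$ and measure $I$ in nats. For a translation-invariant state put $d(r)=I(0{:}r)^{-1/2}$, with $d(0)=0$ and $d(r)=\infty$ when the MI vanishes. The triangle defect is

$$\Delta(r,s)=d(r+s)-d(r)-d(s),\qquad r,s\ge1 .$$

We call $d$ a *metric* if all triangle inequalities on $\mathbb Z$ hold. Subscripts s and f denote the spin and fermionic MI. For the on-site polarization $m=\langle\sigma^z\rangle$ or $\langle1-2c^\dagger c\rangle$, with $|m|<1$, define

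$$w_\parallel=\frac1{1-m^2},\qquad w_\perp=\frac{\operatorname{artanh}m}{m},\qquad \kappa=\frac{w_\parallel+w_\perp}{4}.$$

*Spin basis.*—Let $H=-J\sum_i\sigma^x_i\sigma^x_{i+1}-h\sum_i\sigma_i^z$ with $h,J>0$. We take the spin-flip symmetric ground state of the infinite chain, which is the limit of the finite-chain ground states. Write

$$x_r=\langle\sigma_0^x\sigma_r^x\rangle,\qquad D(r)=\frac1{\sqrt\kappa\,x_r}.$$

**Theorem 1 (Exact metric criterion).** The distance $d_{\rm s}$ is a metric if and only if $h\le J$. For $h\le J$, $\Delta(r,s)<0$ for all $r,s\ge1$, and

$$|d_{\rm s}(r)-D(r)|\le0.61\qquad(r\ge2).$$

For $h>J$, $\limsup_{r\to\infty}\Delta(r,r)=+\infty$.

*Fermionic basis.*—Let

$$H=\sum_{i,j}\Big[t_{i-j}c_i^\dagger c_j+\tfrac12\big(\delta_{i-j}c_i^\dagger c_j^\dagger+\text{h.c.}\big)\Big],\tag{1}$$

with $t_{-r}=\bar t_r$ and $\delta_{-r}=-\delta_r$. The couplings have finite range or decay exponentially, and are not all zero. We assume that **either the hopping $t$ is real or the pairing $\delta$ vanishes**. This includes all XY and Kitaev chains and all number-conserving chains.

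Let $\varepsilon(k)$ and $\delta(k)$ be the Fourier series of the couplings. The ground state is encoded in

$$\psi(k)=\frac{(\varepsilon(k),\delta(k))}{\sqrt{\varepsilon^2+|\delta|^2}}\in\mathbb C^2 .$$

The numerator is analytic, so it has finitely many zeros. At a zero of even order $\psi$ is analytic. At a zero $k_j$ of odd order, which we call a *Fermi point*,

$$\psi(k)=\operatorname{sgn}(k-k_j)\,\chi_j(k)\tag{2}$$

locally, with $\chi_j$ analytic. Define

$$\|(g,f)\|^2=w_\parallel|g|^2+w_\perp|f|^2,\qquad S_r=\frac1\pi\sum_j\chi_j(k_j)e^{-ik_jr},\qquad Q(r)=\|S_r\|^2 .$$

**Theorem 2 (Fermionic obstruction).** For the ground state of (1):

(a) $d_{\rm f}$ is a metric only for a product state, where all distinct sites are infinitely far apart.

(b) If $I_{\rm f}(r)>0$ for all $r\geq1$, then $\Delta$ is bounded above if and only if $Q$ is a positive constant.

(c) If there is exactly one Fermi point, then $I_{\rm f}=Ar^{-2}[1+Br^{-2}+O(r^{-4})]$ with $A=w_\perp/\pi^2$ and $B>0$. Moreover $\Delta(r,s)>0$ for all sufficiently large $r,s$.

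(d) For the critical TFIM, $\Delta(r,s)>0$ for all $r,s\ge1$.

*Finite chains.*—Reference [3] averages $I_{\rm f}$ over the pairs at separation $r$ in an open chain of $L$ sites, after discarding a fraction $\alpha\in(0,1/2)$ at each end. Let $\Delta_L$ be the resulting defect at $h=J$.

**Theorem 3 (Finite-size crossover).** For fixed $\alpha$, uniformly for $r/\sqrt L$ in compact subsets of $(0,\infty)$,

$$\Delta_L(r,r)=\frac3{\sqrt A}\left[\frac B{4r}-\frac{E_\alpha r^3}{L^2}\right]+O(L^{-1}),\tag{3}$$

where $m=2/\pi$, $A=w_\perp/\pi^2$, and

$$B=\frac7{16}+\frac{5w_\parallel}{16w_\perp},\qquad E_\alpha=\frac{\pi^2}{12}+\frac{\pi w_\parallel\cot\pi\alpha}{2w_\perp(1-2\alpha)} .$$

The theorems are proved in Sec. IV, with technical steps in the Supplemental Material (SM).

## III. Analytical Methods

A two-level state whose Bloch vector has squared length $s$ has entropy $\ln2-\Phi(s)$, where

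$$\Phi(s)=\sum_{n\ge1}\frac{s^n}{2n(2n-1)},\qquad \Phi'(s)=\frac{\operatorname{artanh}\sqrt s}{2\sqrt s}\ge\frac12,\qquad 0<\Phi''(s)\le\frac1{4(1-s)}.\tag{4}$$

*Spin correlations.*—The two-spin state is determined by $m$, $x_r$, $y_r=\langle\sigma^y_0\sigma^y_r\rangle$, and $\zeta_r=\langle\sigma_0^z\sigma_r^z\rangle-m^2$. We need bounds that hold at every distance and uniformly up to the critical point. Put $b_r=4/[\pi(4r^2-1)]$.

**Lemma 1 (Uniform correlation bounds).** For $0<h\le J$ and $r\ge1$:

(a) $x_r\ge(2/\pi)r^{-1/4}$ and $1\le x_r/x_{r+1}\le(1+1/r)^{1/\pi}$;

(b) $0\le-y_r\le b_rx_r$ and $|y_1|\le x_1/3$;

(c) $0<m\le2/\pi$, $\zeta_1=x_1|y_1|$, and $0\le\zeta_r\le1/[\pi(2r+1)]$ for $r\ge2$.

**Lemma 2 (Comparison of distances).** For $0<h\le J$ we have $D(r)\ge\sqrt2$ and

$$\begin{aligned}
&0.69D\le d_{\rm s}\le1.3D &&(r\ge1),\\
&0.75D\le d_{\rm s}\le1.05D,\qquad -0.61\le d_{\rm s}-D\le0.13 &&(r\ge2),\\
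&d_{\rm s}-D\le0.06 &&(r\ge3).
\end{aligned}$$

These lemmas are proved in SM A and SM B.

*Two-mode mutual information.*—Let $\hat\psi_r=(g_r,f_r)=\int\psi(k)e^{-ikr}\,dk/2\pi$. The Bogoliubov solution [7] gives $\hat\psi_0=(m,0)$ and, for $r\ne0$, $|g_r|=2|\langle c_0^\dagger c_r\rangle|$ and $|f_r|=2|\langle c_0c_r\rangle|$.

Independent phase rotations of the two modes make both correlators real. The Majorana covariance matrix is then specified by a block

$$\begin{pmatrix}m+\mu&g+f\\ g-f&m-\mu\end{pmatrix},$$

where $\mu=0$ under translation invariance. Its singular values are $|\sqrt{m^2+f^2}\pm\sqrt{\mu^2+g^2}|$. The Gaussian entropy formula [8] gives

$$I_{\rm f}=F(m^2+f^2,\mu^2+g^2)-F(m^2,\mu^2),\qquad F(s,s')=\sum_\pm\Phi\big((\sqrt s\pm\sqrt{s'})^2\big).\tag{5}$$

By (4) and the binomial theorem, $F$ is a power series with nonnegative coefficients. Hence, for $\mu=0$,

$$I_{\rm f}(r)=\|\hat\psi_r\|^2+\Phi''(m^2)|f_r|^4+\cdots,\tag{6}$$

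where the omitted terms are monomials in $|f_r|^2$ and $|g_r|^2$ of degree at least two, with nonnegative coefficients. In particular, $I_{\rm f}(r)\ge\|\hat\psi_r\|^2$ at every distance.

*Sum rule.*—Let $\psi'$ be the derivative taken away from the Fermi points.

**Lemma 3.** For $|m|<1$, $r^2I_{\rm f}(r)=Q(r)+O(1/r)$, and

$$\lim_{R\to\infty}\sum_{|r|\le R}\Big[r^2\|\hat\psi_r\|^2-Q(r)\Big]=\int\|\psi'\|^2\frac{dk}{2\pi}\ \ge0.\tag{7}$$

*Proof.* Integration by parts gives

$$ir\hat\psi_r=S_r+\widehat{\psi'}_r,\qquad \widehat{\psi'}_r=O(1/r).\tag{8}$$

With (6), this proves the first claim. The summand in (7) equals $\|\widehat{\psi'}_r\|^2+2\operatorname{Re}\langle S_r,\widehat{\psi'}_r\rangle$. By Parseval's identity, the first term sums to the right side of (7). By Dirichlet's theorem on Fourier series at a jump, the second sums to

$$\frac1\pi\operatorname{Re}\sum_j\big\langle\chi_j(k_j),\ \psi'(k_j^+)+\psi'(k_j^-)\big\rangle .$$

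This vanishes, because (2) gives $\psi'(k_j^+)=-\psi'(k_j^-)$. ∎

Without Fermi points, (7) is the Parseval relation familiar from Wannier localization [9].

## IV. Results

*Ordered phase and critical point ($h\le J$), spin basis.*—Write $d=d_{\rm s}$ and take $1\le r\le s$. By Lemma 1(a), $D$ is nondecreasing and $D(r)/r^{1/\pi}$ is nonincreasing. Therefore

$$D(r+s)-D(s)\le D(s)\big[(1+r/s)^{1/\pi}-1\big]\le\theta(s/r)\,D(r),$$

where $\theta(u)=(1+u)^{1/\pi}-u^{1/\pi}$. This function is decreasing, with $\theta(1)<0.25$ and $\theta(2)<0.19$.

Suppose $s\ge2$. Lemma 2 gives $d(r)-\theta(s/r)D(r)\ge D(r)/2$: for $r\ge2$ use $0.75-0.25$, and for $r=1$ use $0.69-0.19$. Since $r+s\ge3$,

$$\Delta(r,s)\le\theta(s/r)D(r)+0.06+0.61-d(r)\le0.67-\frac{\sqrt2}2<0 .$$

For $r=s=1$,

$$d(2)\le1.05\cdot1.25\,D(1)<1.38\,D(1)\le2d(1).$$

Each triple obeys two further triangle inequalities. For $r=s$ they are trivial. For $r<s$, Lemma 2 and the monotonicity of $D$ give

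$$d(r)\le1.3D(r)\le0.69\,[D(s)+D(r+s)]\le d(s)+d(r+s),$$

$$d(s)\le D(r+s)+0.13\le d(r+s)+0.74\le d(r+s)+d(r),$$

where we used $d(r)\ge0.69\sqrt2$. Thus $d_{\rm s}$ is a metric.

*Paramagnetic phase ($h>J$), spin basis.*—Here $x_r>0$, and $x_r,y_r,\zeta_r$ decay exponentially [10,11]. By the Fannes continuity bound, $I_{\rm s}$ decays exponentially too. So $d_{\rm s}$ is finite and grows at least exponentially. If $\Delta(r,r)\le K$ for all $r\ge r_0$, with $K\ge0$, then $d(2^nr_0)\le2^n[d(r_0)+K]$, a contradiction. This completes the proof of Theorem 1. ∎

*Global triangle test, fermionic basis.*—If $|m|=1$, the state is a product state. Otherwise $\sum_r(|g_r|^2+|f_r|^2)=1>m^2$, so $I_{\rm f}(r)>0$ for some $r\ne0$. Suppose that $d_{\rm f}$ is a metric. The separations at finite distance then form a subgroup $\ell\mathbb Z$ with $\ell\ge1$.

Fekete's lemma [12] states that a finite subadditive sequence satisfies $a_n/n\to\inf_n a_n/n$. Applied to $d_{\rm f}(n\ell)$, it gives $A_*\in(0,\infty]$ such that, on $\ell\mathbb Z\setminus\{0\}$,

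$$r^2I_{\rm f}(r)\le A_*,\qquad r^2I_{\rm f}(r)\to A_* .$$

By Lemma 3, $Q(n\ell)\to A_*$. Now $Q(n\ell)$ is a finite sum of oscillating exponentials in $n$, so it is bounded and returns arbitrarily close to each of its values infinitely often. Hence $A_*<\infty$ and $Q=A_*$ on all of $\ell\mathbb Z$.

Consider the terms on the left of (7).

- For $r\notin\ell\mathbb Z$ we have $\hat\psi_r=0$, so the term is $-Q(r)\le0$.
- For nonzero $r\in\ell\mathbb Z$, the term is at most $r^2I_{\rm f}(r)-A_*\le0$.
- For $r=0$, the term is $-A_*<0$.

This contradicts (7) and proves Theorem 2(a).

For (b), suppose $\Delta\le K$ with $K\ge0$. Then $d_{\rm f}+K$ is subadditive, and the same argument shows that $Q$ is a positive constant. Conversely, if $Q=A_*>0$, Lemma 3 gives $d_{\rm f}(r)=r/\sqrt{A_*}+O(1)$, so $\Delta$ is bounded.

In a number-conserving chain $\psi'=0$, and (8) gives $Q(0)=0$. The condition in (b) therefore always fails there, even though $I_{\rm f}$ has an $r^{-2}$ envelope in a metal.

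*Critical point, fermionic basis.*—A chain without pairing has an even number of Fermi points. Under the hypothesis of (c), therefore, $\varepsilon$ is even and $\delta$ is odd, and the Fermi point lies at $0$ or $\pi$. The gauge change $c_j\to(-1)^jc_j$, if needed, places it at $0$.

Write $\chi=(\chi_1,\chi_2)$ in (2). Then $\chi_1$ is odd and real, and $\chi_2$ is even. Put $v=|\chi_1'(0)|$. The identity $\chi_1^2+|\chi_2|^2=1$ gives $|\chi_2(0)|=1$ and $\operatorname{Re}[\bar\chi_2(0)\chi_2''(0)]=-v^2$. Repeated integration by parts yields the asymptotic series $\hat\psi_r\sim\pi^{-1}\sum_{n\ge0}\chi^{(n)}(0)(ir)^{-n-1}$. Hence

$$|f_r|^2=\frac{1+2v^2r^{-2}}{\pi^2r^2}+O(r^{-6}),\qquad |g_r|^2=\frac{v^2}{\pi^2r^4}+O(r^{-6}).$$

Substitution in (6) gives the expansion in (c), with

$$B=v^2\Big(2+\frac{w_\parallel}{w_\perp}\Big)+\frac{\Phi''(m^2)}{\pi^2w_\perp}>0.\tag{9}$$

For $r\le s$ it follows that

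$$\Delta(r,s)=\frac B{2\sqrt A}\Big(\frac1r+\frac1s-\frac1{r+s}\Big)+O(r^{-3}),$$

which is positive for large $r$. This proves (c).

For the critical TFIM, $m=2/\pi$, $v=1/2$, and

$$|f_r|=\frac{4r}{\pi(4r^2-1)},\qquad |g_r|=\frac2{\pi(4r^2-1)}.$$

Both $r|f_r|$ and $r|g_r|$ decrease strictly for $r\ge1$. All coefficients in (6) are nonnegative, so $r^2I_{\rm f}(r)$ decreases strictly. Thus $d_{\rm f}(r)/r$ increases strictly, which gives $\Delta(r,s)>0$. This proves (d). ∎

*Finite-size scaling.*—Theorem 3 is proved in SM C. The leading term of (3) changes sign at

$$r_*=\big(B/4E_\alpha\big)^{1/4}\sqrt L .$$

For the trim $\alpha=0.15$ used in Ref. [3], $B\approx0.882$ and $E_\alpha\approx7.09$, so $r_*\approx0.420\sqrt L$. At $L=2048$ this gives $r_*\approx19$, and Ref. [3] finds that the defect turns nonpositive by $r\simeq20$.

The leading term also gives $\Delta_{2048}(20,20)\approx-0.022$ and $\Delta_{512}(12,12)\approx-0.25$. The values reported in Ref. [3] are $-0.0167$ and $-0.21$. Since $r_*$ diverges with $L$, the negative defect does not survive in the infinite chain.

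*Higher dimensions.*—Reference [3] also asks about radial tests in higher dimensions. For Gaussian fermions the obstruction is simpler than in one dimension.

**Proposition.** Take any translation-invariant Gaussian state on $\mathbb Z^n$, $n\ge2$, with one fermion mode per site. If $d_{\rm f}$ is a metric, the sites at finite distance from the origin lie on a line. The distance formed from the MI averaged over the shells $|\mathbf r|_\infty=R$ cannot be both finite and subadditive.

*Proof.* We may assume $|m|<1$. The covariance operator has norm at most one, so $\sum_{\mathbf r}(|g_{\mathbf r}|^2+|f_{\mathbf r}|^2)\le1$; this is the covariance monogamy discussed in Ref. [13]. Equation (6) applies to any such state and gives $\sum_{\mathbf r\ne0}I_{\rm f}(\mathbf r)<\infty$.

Finite distances in two independent directions would force $I_{\rm f}\ge c|\mathbf r|^{-2}$ on a rank-two sublattice, and the sum would diverge. A finite subadditive radial distance would force the shell average to be at least $cR^{-2}$, and $\sum_RR^{n-3}$ diverges as well. ∎

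## Discussion and Outlook

In the spin basis, the triangle inequality locates the Ising transition exactly. Theorem 1 also describes the geometry, through the known asymptotics of $x_r$ [10,11]. For $h<J$ the chain is a bounded metric space of diameter $\kappa^{-1/2}(1-h^2/J^2)^{-1/4}+O(1)$, uniformly in $h$. At $h=J$ it is unbounded, with $d_{\rm s}(r)=Cr^{1/4}+O(1)$ and $C\approx1.83$. For $h>J$ it is not a metric space.

*Interpretation.* The critical spin MI lies well inside the window $X\le2$, and Lemmas 1 and 2 show that lattice corrections never remove the margin. The fermionic MI lies on the edge of the window. There metricity would require $r^2I$ to stay below its limit, and the sum rule forbids this.

*Scope and limitations.* Theorem 1 concerns the symmetric ground state of the nearest-neighbor TFIM, and its constants are not optimized. Theorem 2 does not cover interactions, several modes per site, or chains with both complex hopping and pairing. With several Fermi points and constant $Q$, it shows that some triangle fails, but not that failures persist for large legs. The pure-power-law theorem of Ref. [3] is unaffected.

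*Utility.* For the TFIM in the spin basis, the eventual nonpositivity of $\Delta(r,r)$ is equivalent to $h\le J$. In the fermionic basis one should test whether $\Delta$ is bounded above, since its sign in a finite critical chain depends on $r/\sqrt L$.

*Outlook.* The proof of Theorem 1 uses only a growth bound on $1/x_r$ and the relative smallness of the other correlations. Similar estimates would extend it to XY and interacting chains. Whether a quadratic chain with several modes per site can have an exactly metric fermionic distance remains open.

## Supplemental Material

### A. Proof of Lemma 1

Put $\lambda=h/J$. At fixed $r$ all correlators are continuous at $\lambda=1$, so it suffices to treat $\lambda<1$.

*Known input.*—On the unit circle define

$$\omega(z)=\sqrt{(1-\lambda z)(1-\lambda/z)},\qquad \varphi(z)=\frac{1-\lambda/z}{\omega(z)}=\sum_n\varphi_nz^n,$$

and let $\tau_r^{(k)}=\det(\varphi_{i-j+k})_{0\le i,j<r}$. The exact solution [7,10,11] states that

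$$x_r=\tau_r^{(0)},\qquad y_r=\tau_r^{(-2)},\qquad m=-\varphi_{-1},\qquad \zeta_r=-\varphi_{r-1}\varphi_{-r-1}.$$

Replacing $\lambda$ by $1/\lambda$ sends $\varphi(z)$ to $-z^{-1}\varphi(1/z)$. The correlator at field ratio $1/\lambda$ is therefore $\tilde x_r=(-1)^r\tau_r^{(-1)}$. The Griffiths inequalities for the TFIM [14] say that $x_r$ is nonnegative and nonincreasing in $h/J$. Thus

$$0\le\tilde x_r\le x_r|_{\lambda=1}\le x_r\le1.\tag{A1}$$

At $\lambda=1$ one has $x_1=2/\pi$ and $x_{r+1}/x_r=\prod_{l>r}(1-1/4l^2)$ [10]. Since

$$\ln\frac{x_r}{x_{r+1}}\bigg|_{\lambda=1}\le\sum_{l>r}\frac1{4l^2-1}=\frac1{2(2r+1)}\le\frac14\ln\Big(1+\frac1r\Big),$$

(A1) gives $x_r\ge(2/\pi)r^{-1/4}$ for all $\lambda\le1$.

*Moments.*—Let $\gamma_n$ and $-\beta_n$ be the Fourier coefficients of $1/\omega$ and $\omega$. Both sequences are even. Collapsing the contour onto the cut $[0,\lambda]$ gives

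$$\gamma_n=\frac1\pi\int_0^\lambda\frac{s^{n-1/2}\,ds}{\sqrt{(\lambda-s)(1-\lambda s)}}\quad(n\ge0),$$

$$\beta_n=\frac1\pi\int_0^\lambda s^{n-3/2}\sqrt{(\lambda-s)(1-\lambda s)}\,ds\quad(n\ge1).$$

Hankel matrices formed from these moments are positive semidefinite. The inequality $(\lambda-s)(1-\lambda s)\le(1-s)^2$ gives $\beta_r\le b_r$. Also,

$$\gamma_{r-1}-\frac{2\gamma_r}\lambda+\frac{\gamma_{r+1}}{\lambda^2}=\frac{\lambda^{r-1}}\pi\int_0^1\frac{u^{r-3/2}(1-u)^{3/2}}{\sqrt{1-\lambda^2u}}\,du\le b_r.\tag{A2}$$

From $\varphi_n=\gamma_n-\lambda\gamma_{n+1}$ we obtain, for $n\ge1$,

$$0<\varphi_n=\frac1\pi\int_0^\lambda s^{n-1/2}\sqrt{\frac{1-\lambda s}{\lambda-s}}\,ds\le\frac12,$$

$$0<-\varphi_{-n}=\frac1\pi\int_0^\lambda s^{n-3/2}\sqrt{\frac{\lambda-s}{1-\lambda s}}\,ds\le\frac2{\pi(2n-1)} .$$

Together with $x_1=\varphi_0$ and $y_1=\varphi_{-2}$, these prove (c) and $|y_1|\le x_1/3$.

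*Corners of the inverse Toeplitz matrix.*—We express shifted determinants through Jacobi's identity and a Wiener–Hopf factorization. This method goes back to Fisher and Hartwig and is developed by Böttcher and Widom [15]; see Ref. [16] for the Ising Hankel operators. We combine it with the positivity just noted.

Fix $k\in\{1,2\}$ and set $N=r+k$, $n=r-k+1$, and $\sigma=(-1)^k$. Choose the symbol $a=a_+a_-$ as follows.

- For $k=1$, take $a=\varphi$ and $a_\pm=(1-\lambda z^{\pm1})^{\mp1/2}$.
- For $k=2$, take $a=1/\varphi=\varphi(1/z)$, with the reciprocal factors.

Then $q=a_-/a_+$ equals $\omega$ or $1/\omega$, respectively. Let $\Pi$ project $\ell^2(\mathbb Z_{\ge0})$ onto indices $\ge k$. The bounded operators

$$P=\sigma\,(q_{n+i+j})_{i,j\ge0},\qquad M=-\sigma\,\Pi\,\big((1/q)_{n+i+j}\big)_{i,j\ge0}\,\Pi$$

are positive semidefinite.

The matrix $T=(a_{i-j})_{0\le i,j<N}$ has determinant $x_N>0$. Identify vectors with polynomials. Given $u$ of degree less than $k$, let $p=T^{-1}u$. Then $ap$ equals $u$ plus negative powers plus powers $\ge N$, so

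$$ap=a_-\mathcal A+a_+\mathcal B,\qquad \mathcal A=\sum_{j\ge0}A_jz^{k-1-j},$$

where $\mathcal B$ contains only powers $\ge N$. The vector $(A_0,\dots,A_{k-1})$ is obtained from $(u_{k-1},\dots,u_0)$ by a unit lower triangular matrix. Dividing by $a_+$ or by $a_-$ gives

$$a_-p=q\mathcal A+\mathcal B,\qquad a_+p=\mathcal A+\mathcal B/q.\tag{A3}$$

Let $V_i$ be the coefficient of $z^{r+i}$ in $q\mathcal A$, so that $V=\sigma PA$. By the first identity in (A3), $(V_0,\dots,V_{k-1})$ is obtained from $(p_r,\dots,p_{N-1})$ by a unit upper triangular matrix. Since $a_-p$ has no powers $\ge N$, it also gives $\mathcal B_{r+i}=-V_i$ for $i\ge k$.

Since $a_+p$ has no negative powers, the second identity gives $\Pi A=-MPA$. Hence

$$V=\sigma P(1+MP)^{-1}(1-\Pi)A,$$

and

$$0\le P(1+MP)^{-1}=P^{1/2}\big(1+P^{1/2}MP^{1/2}\big)^{-1}P^{1/2}\le P .$$

Let $\mathcal N$ be the leading $k\times k$ block of this operator, with indices starting at $0$. The lower-left $k\times k$ corner of $T^{-1}$ equals $\sigma\mathcal N$ up to unit triangular factors and a reversal of columns. Its determinant is therefore $-\det\mathcal N$ for both values of $k$. Jacobi's identity for complementary minors gives

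$$(-1)^{kr}\det(a_{i-j+k})_{0\le i,j<r}=-x_N\det\mathcal N.\tag{A4}$$

*Proof of (a).*—For $k=1$, (A4) and $0\le\mathcal N\le\beta_r$ give

$$0\le(-1)^{r+1}\tau_r^{(1)}\le b_rx_{r+1}.$$

The Desnanot–Jacobi identity reads $x_{r+1}x_{r-1}=x_r^2-\tau_r^{(1)}\tau_r^{(-1)}$, with $x_0=1$. Using (A1),

$$x_r^2\le x_{r+1}x_{r-1}\le x_r^2+b_rx_{r+1}x_r .$$

The ratios $R_r=x_{r+1}/x_r$ are thus nondecreasing. Their limit is $1$, because $(2/\pi)r^{-1/4}\le x_r\le1$. Hence $R_r\le1$ and $R_r/R_{r-1}\le1+b_r$, so

$$-\ln R_r\le\sum_{l>r}b_l=\frac2{\pi(2r+1)}\le\frac1\pi\ln\Big(1+\frac1r\Big).$$

*Proof of (b).*—For $k=2$, (A4) gives $-y_r=x_{r+2}\det\mathcal N\ge0$. Taking $u=1$ gives $(A_0,A_1)=(0,1)$ and $V_1=p_{N-1}$. By Cramer's rule,

$$\mathcal N_{11}=(T^{-1})_{N-1,0}=\tilde x_{r+1}/x_{r+2}.$$

Every positive semidefinite $2\times2$ matrix satisfies $\det\mathcal N\le\mathcal N_{11}\,e^T\mathcal Ne$ whenever $e_0=1$. Choose $e=(1,-1/\lambda)^T$. Then $e^T\mathcal Ne\le e^TPe\le b_r$ by (A2). Therefore $-y_r\le b_r\tilde x_{r+1}\le b_rx_r$. ∎

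### B. Proof of Lemma 2

Drop the subscript $r$ and put

$$u=m^2+\zeta,\qquad t=|y|/x,\qquad \epsilon=w_\parallel\zeta,\qquad \eta=\kappa x^2=D^{-2}.$$

Since $m\le2/\pi$, we have $1\le w_\perp\le w_\parallel\le1.69$ and $w_\perp/w_\parallel\ge(1+m^2/3)(1-m^2)\ge2/3$. Hence

$$\tfrac12\le\kappa\le\tfrac12w_\parallel,\qquad w_\parallel\le2.4\kappa .$$

The operators $\sigma_0^x\sigma_r^x$ and $\sigma_0^z$ anticommute, so $x^2+m^2\le1$. Thus $w_\parallel x^2\le1$ and $\eta\le1/2$, that is, $D\ge\sqrt2$. Pinsker's inequality gives $I_{\rm s}\ge x^2/2$, and so $d_{\rm s}\le\sqrt{2\kappa}\,D\le1.3D$.

*General bounds.*—The two-spin state splits into even and odd parity blocks,

$$\frac14\begin{pmatrix}1+u+2m&x-y\\x-y&1+u-2m\end{pmatrix}\oplus\frac14\begin{pmatrix}1-u&x+y\\x+y&1-u\end{pmatrix}.$$

With $\nu=2m/(1+u)$, this gives

$$I_{\rm s}=I_Z+\frac{1+u}2\left[\Phi\Big(\nu^2+\frac{(x-y)^2}{(1+u)^2}\Big)-\Phi(\nu^2)\right]+\frac{1-u}2\,\Phi\Big(\frac{(x+y)^2}{(1-u)^2}\Big).$$

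Here $I_Z$ is the classical MI of the two $\sigma^z$ outcomes. It lies between $0$ and their $\chi^2$ divergence from the product distribution, which equals $\epsilon^2$.

For $0\le e\le1-s$, Taylor's formula and (4) bound the second-order remainder of $\Phi(s+e)$ by

$$\frac14\int_0^e\frac{e-v}{1-s-v}\,dv\le\frac{e^2}{4(1-s)}\le\Phi'(s)\,e\,\frac e{2(1-s)} .$$

Applying this to both blocks gives

$$I_2\le I_{\rm s}\le\epsilon^2+(1+\varrho/2)\,I_2,\tag{B1}$$

where

$$I_2=\frac{x^2}4\big[W_+(1+t)^2+W_-(1-t)^2\big],\qquad W_+=\frac{\operatorname{artanh}\nu}{2m},\qquad W_-=\frac1{1-u}=\frac{w_\parallel}{1-\epsilon},$$

$$\varrho=\max\left\{\frac{(x-y)^2}{(1+u)^2-4m^2},\ \frac{(x+y)^2}{(1-u)^2}\right\}\le1 .$$

The bound $\varrho\le1$ expresses positivity of the state.

At $u=m^2$ we have $W_+=w_\perp$ and $W_-=w_\parallel$. For $u\ge m^2$,

$$\frac{dW_+}{du}=-\frac1{(1+u)^2-4m^2}\ge-\frac1{(1-u)^2}=-\frac{dW_-}{du}.$$

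Consequently $W_+\le w_\perp$ and $W_++W_-\ge4\kappa$. Also $W_+\ge1/(1+u)$, so $(W_--W_+)/(W_-+W_+)\le u$.

*Nearest neighbors.*—For $r=1$, Lemma 1 gives $t\le1/3$ and $\epsilon=tw_\parallel x^2\le t$. Using $w_\perp\le w_\parallel$,

$$I_2\le\frac{x^2}4\big[w_\perp(1+t)^2+w_\parallel(1-t)\big]\le\frac{2+t+t^2}2\,\eta\le\frac{11}9\eta .$$

Also $\epsilon^2\le t^2w_\parallel x^2\le2.4\eta/9$. Then (B1) gives $I_{\rm s}\le2.1\eta$, so $d_{\rm s}\ge0.69D$.

*Separations $r\ge2$.*—Lemma 1 gives

$$t\le0.085,\qquad \frac tx\le\frac{2r^{1/4}}{4r^2-1}\le0.16,\qquad \zeta\le\frac1{5\pi},\qquad \frac\zeta{x^2}\le\frac{\pi\sqrt r}{4(2r+1)}\le\frac29,$$

and $t/x\le0.076$ for $r\ge3$. It follows that $u<1/2$ and

$$t^2\le0.052\,\eta,\qquad \epsilon\le\min\{0.11,\ 0.54\,\eta\},$$

$$\varrho\le w_\parallel^2x^2\max\{(1+t)^2,(1-\epsilon)^{-2}\}\le5.2\,\eta .$$

For the lower bound on the MI, $I_2\ge\eta(1+t^2-2ut)\ge\eta(1-t)$. Therefore

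$$d_{\rm s}\le D(1-t)^{-1/2}\le D(1+0.54t).$$

Since $Dt\le\sqrt2\,t/x$, this gives the three remaining upper bounds on $d_{\rm s}$.

For the upper bound on the MI, $I_2\le\eta(1+t^2)/(1-\epsilon)$, and

$$\frac{1+t^2}{1-\epsilon}\le\min\{1.132,\ 1+0.67\eta\}.$$

Inserting these two estimates in (B1) gives, respectively,

$$I_{\rm s}/\eta\le0.11\cdot0.54+1.5\cdot1.132<1.76,$$

$$I_{\rm s}/\eta\le0.54^2\eta+1+2.6\eta+1.5\cdot0.67\eta\le1+4\eta .$$

The first gives $d_{\rm s}\ge0.75D$. For the second, put $w=\sqrt{1+4\eta}$. Then

$$D-d_{\rm s}\le D\Big(1-\frac1w\Big)=2\sqrt{\frac{w-1}{w^2(w+1)}}\le2\Big(\frac{1+\sqrt5}2\Big)^{-5/2}<0.61,$$

because the maximum over $w\ge1$ is attained at the golden ratio. ∎

### C. Proof of Theorem 3

The critical open chain is a uniform chain of $2L$ Majorana modes [7,10]. Up to a diagonal gauge transformation, its covariance matrix is the sign of the adjacency matrix of a path. With $N=2L+1$, the eigenvectors of that matrix are $\sqrt{2/N}\sin(\pi la/N)$. For $a-b$ odd, the $(a,b)$ entry of its sign is therefore

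$$\frac4N\sum_{l=1}^L\sin\frac{\pi la}N\sin\frac{\pi lb}N .$$

Setting $a=2i$ and $b=2j-1$, and removing the factor $(-1)^{i-j}$, gives

$$G_{ij}=\frac1N\left[\csc\frac{\pi(2i-2j+1)}{2N}+\csc\frac{\pi(2i+2j-1)}{2N}\right].$$

The block in Sec. III is the restriction of $G$ to the two sites.

Let $r=i-j$ be of order $\sqrt L$, and let $s=(i+j)/2L$ lie in the retained bulk. The diagonal mean of the block is $2/\pi+\csc(\pi s)/2L+O(L^{-2})$, and $\mu=O(L^{-3/2})$. Using $\csc\vartheta=1/\vartheta+\vartheta/6+O(\vartheta^3)$,

$$f=\frac1{\pi r}\left[1+\frac1{4r^2}+\frac{\pi^2r^2}{24L^2}+O(L^{-2})\right],\qquad g=-\frac1{2\pi r^2}+\frac{\csc\pi s}{2L}+O(L^{-2}).$$

The function $F$ is analytic near $(m^2,0)$, where $m=2/\pi$. At that point $\partial_1F=w_\perp$, $\partial_2F=w_\parallel$, and $\tfrac12\partial_1^2F=\Phi''(m^2)=(w_\parallel-w_\perp)/4m^2$. Expanding (5),

$$\frac{r^2I_{\rm f}}A=1+\frac{\Lambda(s)}L+\frac B{r^2}+\frac{\pi^2r^2}{L^2}\left[\frac1{12}+\frac{w_\parallel}{4w_\perp}\csc^2\pi s\right]+O(L^{-2}).$$

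The smooth function $\Lambda(s)$ is independent of $r$. It collects the shift of the magnetization and the cross term in $g^2$. The constant $B$ is (9) with $v=1/2$, which simplifies to the value in Theorem 3.

Averaging over the retained pairs is the same as averaging $s$ over $[\alpha,1-\alpha]$, up to an error $O(r/L)\cdot O(1/L)=O(L^{-3/2})$. The mean of $\csc^2\pi s$ on this interval is $2\cot(\pi\alpha)/[\pi(1-2\alpha)]$. The site-averaged distance is therefore

$$d_L(r)=\frac1{\sqrt A}\left[\Big(1-\frac{\bar\Lambda}{2L}\Big)r-\frac B{2r}-\frac{E_\alpha r^3}{2L^2}\right]+O(L^{-1}),$$

where $\bar\Lambda$ is the mean of $\Lambda$. The linear term cancels in $d_L(2r)-2d_L(r)$, leaving (3). ∎

## Code and Data Availability

No simulations or code were used. Decimal values are evaluations of closed-form expressions, apart from those quoted from the cited literature.
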